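\documentclass[aps,prb,onecolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}

\begin{document}
\title{Finite-size scaling of dimerized spin-1/2 chains away from critical frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the finite-size scaling functions of the triplet and singlet gaps of the
dimerized and frustrated spin-1/2 chain for $J_2\neq J_{\rm 2c}$, where its field theory
is not integrable. They depend only on $\ell=L/\xi$ and on the singlet-to-triplet mass
ratio $R$. We obtain them through second order in $R-\sqrt3$, for arbitrary $\ell$ and with
no free parameter, from the integral equation of the sine-Gordon model and its
linearization. For large $\ell$ we give them in closed form. We also find the triplet
S-matrix to the same order, which provides an independent derivation of the
leading amplitudes.
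\end{abstract}

\maketitle

The gaps of dimerized spin chains often have to be extracted from rings whose length $L$
is only a few correlation lengths $\xi$. This is delicate for the singlet, whose gap goes
through a minimum and then reaches its limit slowly from below \cite{BKJ}.
Controzzi, Degli Esposti Boschi, Ortolani and Pasini \cite{CDOP} showed that numerical data
for the triplet and the singlet collapse onto scaling curves, and derived the large-$L$
form of these curves from L\"uscher's theory \cite{Lu,KM}. Their formulas describe the data
for $L/\xi\gtrsim4$ or $7$, and only at the one value of the frustration where the
continuum theory is integrable. At other values they found a markedly different singlet
curve, whose computation they left open. In this paper we compute both curves away from
the integrable point, to second order in the distance from it and for arbitrary $L/\xi$.

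The chain is a ring of even length with Hamiltonian
\begin{equation}
H=J\sum_i[1+(-1)^i\delta]\,{\bf S}_i\cdot{\bf S}_{i+1}+J_2\sum_i{\bf S}_i\cdot{\bf S}_{i+2}.
\end{equation}
For small $\delta$ its continuum limit is the perturbed Wess-Zumino-Witten model
\begin{equation}
\label{Heff}
{\cal H}={\cal H}_{SU(2)_1}+\eta\,{\rm Tr}\,g-\sum_{a=1}^3\gamma_a\bar J^aJ^a ,
\end{equation}
with $\eta\propto\delta$ and $\gamma_1=\gamma_2=\gamma_3=\gamma\propto J_{\rm 2c}-J_2$, where
$J_{\rm 2c}\simeq0.24J$. We set the velocity to one. At $\gamma=0$ this is the sine-Gordon (SG)
model at $\beta^2=2\pi$, with a triplet of mass $m_{\rm t}$ and a singlet of mass
$m_{\rm s}=\sqrt3\,m_{\rm t}$ \cite{Aff}. For small $\gamma$ the two couplings can be traded for
$m_{\rm t}$ and $R=m_{\rm s}/m_{\rm t}$. Up to lattice corrections, which vanish as a power of
$1/\xi$, the gaps at zero momentum are therefore
\begin{equation}
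\Delta E_{\rm t,s}(L)=m_{\rm t}\,\Phi_{\rm t,s}(\ell;R),\qquad \ell=m_{\rm t}L=L/\xi .
\end{equation}
Our expansion parameter is $\rho=R-\sqrt3$. Since it is measurable, no
renormalization scheme enters the results.

At $\rho=0$ the levels are known for all $L$ from a nonlinear integral equation
\cite{DdV,FRT}. For $\rho\ne0$, first-order form-factor perturbation theory \cite{DMS} has been
applied to the infinite-volume masses \cite{CM,TO,Cuomo}, but we know of no computation of
$\Phi_{\rm t,s}$. We shall reach the isotropic theory through anisotropic ones, an idea
familiar from the gapless chain \cite{Luk}, and use exact SG expectation values
\cite{JMS,Heg}. All series below are meant in the sense of renormalized perturbation theory at
fixed $\ell$, for levels that do not cross another level of the same symmetry.

Let us start by allowing the three $\gamma_a$ to differ. The rotations by $\pi$ about
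the three axes remain symmetries. Apart from the identity, the only invariant scalar operators
of dimension at most two are those in (\ref{Heff}), so the family is closed under
renormalization. The triplet splits into three particles of masses $m_a$. These and the singlet
have distinct quantum numbers and do not mix. We label the theories by
\begin{equation}
m=(m_1m_2m_3)^{1/3},\qquad y=\ln\frac{m_{\rm s}}{\sqrt3\,m},\qquad d_a=\ln\frac{m_a}{m},
\end{equation}
and put $\ell=mL$. We check below that these are good coordinates.

Any permutation of the $\gamma_a$ is produced by an $SU(2)$ rotation, which permutes the $d_a$.
Let ${\cal O}$ be a dimensionless observable that is symmetric in the three labels, such as
$\Delta E_{\rm s}/m$ or $\sum_a\Delta E_a/3m$. As $\sum_ad_a=0$, its expansion at fixed $\ell$ is
\begin{equation}
\label{sym}
{\cal O}=O_0+O_1y+O_2y^2+\tfrac32B\sum_ad_a^2+\text{cubic terms}.
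\end{equation}
We want its value at $d_a=0$. The four coefficients can all be found in the subfamily
$\gamma_1=\gamma_2$, where the last quadratic term is $Bd^2$ with $d=\ln(m_3/m_1)$.
It suffices to know ${\cal O}$ on one curve of this subfamily, together with its first
derivative across the curve.

The curve is $\gamma_1=\gamma_2=0$. After bosonization $\bar J^3J^3$ only rescales the kinetic
term, so this is the SG model with variable $\beta$. We write
\begin{equation}
x=\frac\pi2\,\frac{\beta^2}{8\pi-\beta^2}=\frac\pi6+h,\qquad c=\cos2x .
\end{equation}
The soliton $k$ and the antisoliton $\bar k$ have mass $m_1=m_2=M$. The breathers $b_1$ and
$b_2$ have masses $m_3=2M\sin x$ and $m_{\rm s}=2M\sin2x$ \cite{ZZ}. Hence
\begin{equation}
\label{yd}
y=\frac{h}{\sqrt3}-2h^2+O(h^3),\qquad d=\sqrt3\,h+O(h^2).
\end{equation}
Both linear terms are nonzero. The tangent vector of this curve and its two images under
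permutations are then linearly independent, and $(y,d_a)$ are indeed local coordinates.

The SG levels follow from the equation \cite{DdV,FRT}
\begin{align}
\label{nlie}
Z(\theta)&=ML\sinh\theta+\sum_i\epsilon_i\chi(\theta-\theta_i)
+\sum_\pm\pm\int_{{\bf R}\pm\ri0}\frac{d\theta'}{2\pi\ri}\,\chi'(\theta-\theta')\,
{\cal L}_\pm(\theta'),\\
\chi(\theta)&=\int_0^\infty\frac{d\lambda}{\lambda}\,
\frac{\sinh[\lambda(x-\pi/2)]\,\sin\lambda\theta}{\sinh\lambda x\,\cosh(\pi\lambda/2)},\qquad
{\cal L}_\pm=\ln(1+\varsigma\,\re^{\pm\ri Z}).\nonumber
\end{align}
The sources $\theta_i$ are zeros of $1+\varsigma\re^{\ri Z}$, with $\epsilon_i=1$ for holes,
$-1$ for complex roots and $-2$ for special objects. For $|{\rm Im}\,\theta|>2x$ every function
is taken in its second determination, $f(\theta)-f(\theta-2\ri x\,{\rm sgn\,Im}\,\theta)$.
The vacuum has no source and $\varsigma=1$. The soliton is one hole and $b_1$ is one root at
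$\ri(\pi/2+x)$, both with $\varsigma=-1$. The state $b_2$ is a pair of roots near
$\pm\ri\pi/2$, with $\varsigma=1$. These are the configurations at large $L$, from which the
states are continued to small $L$ as explained in Ref.~\onlinecite{FRT}. For odd $n$ define
\begin{equation}
Q_n=\frac1n\sum_i\epsilon_i\re^{n\theta_i}
-\sum_\pm\pm\int_{{\bf R}\pm\ri0}\frac{d\theta}{2\pi\ri}\,\re^{n\theta}{\cal L}_\pm(\theta).
\end{equation}
The energy, without the bulk term $-\frac14M^2L\tan x$, is $E=\frac M2(Q_1-Q_{-1})$.

The direction across the curve is $\bar J^1J^1+\bar J^2J^2$, which bosonizes to
$\cos2\beta\varphi$. To first order we only need the expectation value of this operator. Add
$\tau\re^{n'\theta}$ to $ML\sinh\theta$ in (\ref{nlie}) and let
\begin{equation}
\omega_{n,n'}=-\partial Q_n/\partial\tau\,\big|_{\tau=0},
\end{equation}
which is obtained by solving the linearized equation. The formula of Jimbo, Miwa and Smirnov
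\cite{JMS}, extended to arbitrary eigenstates by Heged\H{u}s \cite{Heg}, states that
\begin{align}
\langle\cos\beta\varphi\rangle&\propto\omega_{1,-1}+A_1,\qquad A_n=-\tfrac12\tan nx,\nonumber\\
\label{jms}
\langle\cos2\beta\varphi\rangle&\propto(\omega_{1,-1}+A_1)(\omega_{3,-3}+A_3)
-\omega_{1,-3}\,\omega_{3,-1},
\end{align}
with prefactors independent of the state and of $L$. The normalization of $\omega$ relative to
$A_1$ is fixed by the Hellmann-Feynman theorem. Indeed a term $\tau\re^{-\theta}$ amounts to a boost
and a rescaling of $ML$, which gives
\begin{equation}
\label{HF}
M\partial_ME=M^2L\,\omega_{1,-1},
\end{equation}
while the bulk term contributes $M^2LA_1$.

The pole of $A_3$ at $x=\pi/6$ expresses the mixing of the marginal operator with
$\cos\beta\varphi$, and it multiplies precisely $\langle\cos\beta\varphi\rangle$. Subtracting this term
and dividing by $A_1$, we obtain a perturbation that lies in the subfamily $\gamma_1=\gamma_2$
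and is smooth at $x=\pi/6$. It shifts each level by
\begin{equation}
\label{W}
W=M^2L\left[\omega_{3,-3}-2\cot x\,
(\omega_{1,-1}\omega_{3,-3}-\omega_{1,-3}\omega_{3,-1})\right].
\end{equation}
A dot will denote the first-order variation under this perturbation.

We first need its effect on the masses. For large $L$, Eq.~(\ref{nlie}) reduces to the
Bethe-Yang equations for the particle rapidities $\theta_i$. A particle contributes
$q_n\re^{n\theta_i}/n$ to $Q_n$ and feels the extra term $\tau q_{n'}\re^{n'\theta_i}$. Here $q_n=1$
for solitons and $q_n=2\cos n(\pi/2-jx)$ for $b_j$, so that its mass is $Mq_1$. Thus
\begin{equation}
\label{omBY}
\omega_{n,n'}=\sum_{i,i'}q_n^{(i)}\re^{n\theta_i}\,({\cal G}^{-1})_{ii'}\,
q_{n'}^{(i')}\re^{n'\theta_{i'}},
\end{equation}
where ${\cal G}$ is the Jacobian of the Bethe-Yang equations. For one particle at rest
${\cal G}=Mq_1L$ and $\omega$ has rank one, so $W=Mq_1r^2$ with $r=q_3/q_1$.
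The relative mass shift is therefore $r^2$, where
\begin{equation}
r_k=1,\qquad r_{b_1}=-(1+2c),\qquad r_{b_2}=1-4c^2 .
\end{equation}
It follows that
\begin{equation}
\label{dots}
\frac{\dot m}{m}=\frac{2+(1+2c)^2}{3},\qquad
\dot y=-2+\frac{8h}{\sqrt3}+O(h^2),\qquad \dot d=3+O(h).
\end{equation}

We can now determine the coefficients in (\ref{sym}). Let ${\cal E}(x)$ be the value of ${\cal O}$
in the SG model and ${\cal D}(x)$ its variation $\dot{\cal O}$, both at fixed $\ell$.
Inserting (\ref{yd}) and (\ref{dots}) gives
\begin{align}
{\cal E}&=O_0+\frac{O_1}{\sqrt3}\,h+\Big(-2O_1+\frac{O_2}{3}+3B\Big)h^2+O(h^3),\nonumber\\
\label{ED}
{\cal D}&=-2O_1+\frac{8O_1-4O_2+18B}{\sqrt3}\,h+O(h^2).
\end{align}
With primes denoting $x$-derivatives at $x=\pi/6$, we find $O_1=\sqrt3\,{\cal E}'$ and, after
eliminating $B$, $6O_2=3{\cal E}''-\sqrt3\,{\cal D}'+20O_1$. On the isotropic line
$y=\rho/\sqrt3-\rho^2/6+O(\rho^3)$, and therefore
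\begin{equation}
\label{main}
{\cal O}={\cal E}(\pi/6)+\rho\,{\cal E}'
+\frac{\rho^2}{6}\left[{\cal E}''+\frac{17{\cal E}'-{\cal D}'}{\sqrt3}\right]+O(\rho^3).
\end{equation}
Equations (\ref{ED}) also contain the consistency condition ${\cal D}(\pi/6)=-2\sqrt3\,{\cal E}'$.

Our main result is that $\Phi_{\rm t}(\ell;R)$ and $\Phi_{\rm s}(\ell;R)$ are given by
(\ref{main}) with
\begin{align}
{\cal E}_{\rm t}&=\frac{2E_k+E_{b_1}-3E_{\rm vac}}{3m},&
{\cal E}_{\rm s}&=\frac{E_{b_2}-E_{\rm vac}}{m},\nonumber\\
\label{gaps}
{\cal D}_{\rm t}&=\frac{2V_k+V_{b_1}-3V_{\rm vac}}{3m},&
{\cal D}_{\rm s}&=\frac{V_{b_2}-V_{\rm vac}}{m}.
\end{align}
Here $V=W-(\dot m/m)M^2L\,\omega_{1,-1}$, and all quantities are evaluated at
$ML=\ell\,(2\sin x)^{-1/3}$. By (\ref{HF}), the second term of $V$ converts a variation at fixed
$L$ into one at fixed $\ell$. No assumption on the size of $\ell$ has been made.

As a first check, consider small $\ell$. There $LE/2\pi$, measured from the vacuum, tends to
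$\beta^2/4\pi$ for both breathers and to $\pi/\beta^2$ for the soliton. To first order
(\ref{main}) gives
\begin{equation}
\label{uv}
\frac{\ell\,\Phi_{\rm t}}{2\pi}\to\frac12-\frac{\hat\gamma}{4},\qquad
\frac{\ell\,\Phi_{\rm s}}{2\pi}\to\frac12+\frac{3\hat\gamma}{4},\qquad
\hat\gamma=\frac{3\rho}{\pi}.
\end{equation}
This is the known splitting in the gapless chain, whose running coupling obeys
$d\hat\gamma/d\ln L=-\hat\gamma^2$ \cite{AGSZ}.

Let us now turn to large $\ell$, where everything can be made explicit. We write the triplet
S-matrix as
$S_{ab}^{cd}=\sigma_1\delta_{ab}\delta_{cd}+\sigma_2\delta_{ac}\delta_{bd}+\sigma_3\delta_{ad}\delta_{bc}$
and define the residues of the triplet and singlet poles by
\begin{equation}
\sigma_2\simeq\frac{-\ri\Gamma_{\rm t}}{\theta-2\pi\ri/3},\qquad
\sigma_1\simeq\frac{\ri\Gamma_{\rm s}}{\theta-\ri u},\qquad R=2\cos\frac u2 .
\end{equation}
L\"uscher's formula does not require integrability \cite{Lu,KM}. The triplet can split into two
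triplets in two ways, and the singlet in three ways. Up to exponentially smaller terms,
\begin{align}
\label{Pt}
\Phi_{\rm t}&=1+\sqrt3\,\Gamma_{\rm t}\,\re^{-\sqrt3\ell/2}
-\int_{-\infty}^\infty\frac{d\theta}{2\pi}\cosh\theta\;\re^{-\ell\cosh\theta}
\Big[T\Big(\theta+\frac{\ri\pi}2\Big)-3\Big],\\
\label{Ps}
\Phi_{\rm s}&=R-3\kappa\,\Gamma_{\rm s}\,\re^{-\kappa\ell},\qquad\kappa=\sqrt{1-R^2/4},
\end{align}
where $T=\sigma_1+3\sigma_2+\sigma_3$ is the forward amplitude.

The residues follow from (\ref{main}). In the anisotropic theory $\Gamma_{\rm t}$ is the squared
on-shell coupling of particles 1, 2 and 3, divided by the squared area of their mass triangle and by a constant.
It is thus symmetric in the three labels. The singlet has three residues $\Gamma_{{\rm s},a}$, and we take
${\cal O}=\frac13\sum_a\ln\Gamma_{{\rm s},a}$. Their SG values \cite{ZZ} are listed in Table~\ref{tab}.

To find their variations, consider two particles with the same $q_1$ and $r$ in an eigenchannel
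$S=\re^{\ri\psi(\theta)}$, where $\theta=\theta_1-\theta_2$. With $e_i$ their energies,
${\cal G}_{ii}=e_iL+\partial_\theta\psi$ and ${\cal G}_{12}={\cal G}_{21}=-\partial_\theta\psi$.
Equations (\ref{W}) and (\ref{omBY}) give
\begin{equation}
\frac{W\det{\cal G}}{M^2q_1^2L}=r^2\left[L(e_1+e_2)+2(1+\cosh3\theta)\,\partial_\theta\psi
+8q_1^2\cot x\,\sinh^2\theta\right].
\end{equation}
The same shift results from varying the mass and the phase in the Bethe-Yang equations:
\begin{equation}
\frac{W\det{\cal G}}{M^2q_1^2L}=r^2\left[L(e_1+e_2)+2(1+\cosh\theta)\,\partial_\theta\psi\right]
-\dot\psi\,\sinh\theta .
\end{equation}
Equating the two expressions, we obtain
\begin{equation}
\dot S=-4r^2\left[\sinh2\theta\;\partial_\theta S+2\ri q_1^2\cot x\,\sinh\theta\;S\right].
\end{equation}
The residue of this equation at a pole $\theta=\ri v$ is
\begin{equation}
\label{Gdot}
\dot\Gamma/\Gamma=8r^2\left(\cos2v+q_1^2\cot x\,\sin v\right),
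\end{equation}
which gives the last column of the table.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
residue & pole & $v$ & $\Gamma$ & $\dot\Gamma/\Gamma$\\
\hline\hline
$\Gamma_{\rm t}$ & $k\bar k\to b_1$ & $\pi-2x$ & $2\cot x$ & $8c(1+2c)$\\
$\Gamma_{{\rm s},1}=\Gamma_{{\rm s},2}$ & $k\bar k\to b_2$ & $\pi-4x$ & $2\cot2x\,\cot^2x$ &
$8(1+2c-6c^2+8c^4)$\\
$\Gamma_{{\rm s},3}$ & $b_1b_1\to b_2$ & $2x$ & $2\tan2x$ & $8(1+2c)^2$\\
\hline
\end{tabular}
\caption{Bound-state poles of the SG model, their residues, and the variations (\ref{Gdot}).}
\label{tab}
\end{table}

At $x=\pi/6$ the values of $({\cal E}',{\cal E}'',{\cal D},{\cal D}')$ are
$(-4/\sqrt3,\,8/3,\,8,\,-24\sqrt3)$ for $\ln\Gamma_{\rm t}$ and
$(-8/\sqrt3,\,0,\,16,\,-64/\sqrt3)$ for $\frac13\sum_a\ln\Gamma_{{\rm s},a}$.
Both sets satisfy the consistency condition, and (\ref{main}) yields
\begin{equation}
\label{res}
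\ln\frac{\Gamma_{\rm t}}{2\sqrt3}=-\frac{4\rho}{\sqrt3}+\frac{2\rho^2}{3}+O(\rho^3),\qquad
\ln\frac{\Gamma_{\rm s}}{2\sqrt3}=-\frac{8\rho}{\sqrt3}-4\rho^2+O(\rho^3).
\end{equation}

It remains to find $T$. We compute the whole triplet S-matrix by a route that uses neither
(\ref{jms}) nor (\ref{main}), so that it also tests (\ref{res}). The operator
$\bar{\bf J}\cdot{\bf J}$ is a sum of three terms, each of which by itself generates an SG line.
All production amplitudes therefore vanish at first order. This is an instance of weak
integrability breaking \cite{SM}. Inelastic probabilities are $O(\rho^4)$, and elastic unitarity
holds to the order we need.

At $\rho=0$ we have $\sigma_1=\sigma_3=0$ and
$\sigma_2=S_*=(2\sinh\theta+\ri\sqrt3)/(2\sinh\theta-\ri\sqrt3)$. For $\rho\neq0$ we write the
eigenvalues of total spin 2, 1 and 0 as
\begin{equation}
\sigma_2\pm\sigma_3=S_*\re^{\ri(\phi\pm\mu)},\qquad
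3\sigma_1+\sigma_2+\sigma_3=S_*\re^{\ri(\phi+\mu+3\nu)},
\end{equation}
with $\phi=\rho\phi_1+\rho^2\phi_2+\dots$, and likewise for $\mu$ and $\nu$. Unitarity makes the three
phases odd in $\theta$. Let $\tilde f(\theta)=f(\ri\pi-\theta)$. The crossing relations
$\tilde\sigma_2=\sigma_2$ and $\tilde\sigma_3=\sigma_1$ become
\begin{align}
\tilde\phi_1&=\phi_1,&\tilde\mu_1&=\nu_1,\nonumber\\
\label{cross}
\ri\tilde\phi_2-\tfrac12\tilde\mu_1^2&=\ri\phi_2-\tfrac12\mu_1^2,&
\ri\tilde\mu_2&=\ri\nu_2-\mu_1\nu_1-\tfrac32\nu_1^2 .
\end{align}
We make the standard assumptions that the only singularities inside the physical strip are
bound-state poles, and that each order grows at most as a power of $\theta$, that is, of the
logarithm of the energy. The spectrum then imposes four conditions.

(i) In the physical strip $\sigma_2=S_*\re^{\ri\phi}\cos\mu$ has only the triplet poles, which stay at
$\ri\pi/3$ and $2\pi\ri/3$. So $\phi_1$ and $\ri\phi_2-\mu_1^2/2$ are regular there.

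(ii) The amplitude $\sigma_3$ has no pole near $\ri\pi/3$, so $\mu(\ri\pi/3)=0$.

(iii) With $z=\theta-2\pi\ri/3$, the only pole of $\sigma_2+\sigma_3$ near $z=0$ is the crossed
singlet pole at $z=\ri(\pi/3-u)=\ri(2\rho+\sqrt3\rho^2+\dots)$. So the singular parts of
$\phi_1+\mu_1$ and $\phi_2+\mu_2$ are $2/z$ and $2\ri/z^2+\sqrt3/z$.

(iv) In the two symmetric channels $S_*(0)=-1$ is the generic threshold value, so $\phi+\mu$ and
$\nu$ are regular at $\theta=0$. In the antisymmetric channel this value signals a threshold state,
which can move to $\theta=O(\rho)$. So $\phi_{1,2}-\mu_{1,2}$ may have a simple pole at $\theta=0$.

These conditions have at most one solution. At the lowest order where two solutions differ, the
differences satisfy $\Delta\tilde\phi=\Delta\phi$ and $\Delta\tilde\mu=\Delta\nu$. Being odd,
$\Delta\phi$ is $\ri\pi$-antiperiodic and $\Delta\mu$ is $2\pi\ri$-periodic. They are polynomially
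bounded and regular inside the strip. By (iv), $\Delta\phi\propto1/\sinh\theta$ and
$\Delta\mu\propto\coth(\theta/2)$. Condition (ii) gives $\Delta\mu=0$, and then (iv) gives
$\Delta\phi=0$.

Put $t=\tanh(3\theta/2)$, $N=\sinh^2\theta+3/4$ and $K=3\sqrt3/2-9/\pi$. The solution is
\begin{align}
\phi_1&=-\frac{2}{\sinh\theta},\qquad\mu_1=\frac3t,\qquad\nu_1=-3t,\nonumber\\
\phi_2&=\frac6\pi\,\partial_\theta\frac{\theta}{\sinh3\theta}+\frac{\sqrt3}{\sinh\theta}
+\frac{(2N+1)\sinh\theta}{\sqrt3\,N^2},\nonumber\\
\mu_2&=\frac\theta\pi\Big(\frac{27}{2t^2}-9\Big)+\frac Kt-\sqrt3\coth\frac\theta2,\nonumber\\
\label{sol}
\nu_2&=\frac\theta\pi\Big(9-\frac{27t^2}{2}\Big)-Kt+\sqrt3\tanh\frac\theta2 .
\end{align}
Equations (\ref{cross}) follow from $\tilde t=-1/t$ and
$t^2-t^{-2}=-4\cosh3\theta/\sinh^23\theta$. At $\theta=0$ the poles of $\phi_1$ and $\mu_1$ are
$\mp2/\theta$, and those of $\phi_2$ and $\mu_2$ are $\pm\sqrt3/\theta$, which gives (iv).
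At $\theta=\ri\pi/3$ the double poles of the first and last terms of $\phi_2$ cancel, and
\begin{equation}
\label{at1}
\mu_1=\mu_2=0,\qquad\ri\phi_1=-4/\sqrt3,\qquad\ri\phi_2=2/3 .
\end{equation}
Together with crossing this gives (i) and (ii). Near $z=0$ we find
\begin{align}
\ln(zS_*)&={\rm const}+\frac{2\ri z}{\sqrt3}-\frac{z^2}{4}+O(z^3),\nonumber\\
\ri(\phi_1+\mu_1)&=\frac{2\ri}{z}-\frac4{\sqrt3}+\frac{17\ri z}{6}+O(z^2),\nonumber\\
\label{at2}
\ri(\phi_2+\mu_2)&=-\frac2{z^2}+\frac{\ri\sqrt3}{z}+\frac83+O(z),
\end{align}
which gives (iii).

The residues can now be read off a second time. The ratio $\Gamma_{\rm t}/2\sqrt3$ is
$\re^{\ri\phi}\cos\mu$ at $\ri\pi/3$, so (\ref{at1}) reproduces the first of Eqs.~(\ref{res}).
For $\Gamma_{\rm s}$ we evaluate the regular parts of (\ref{at2}) at
$z=\ri(2\rho+\sqrt3\rho^2)$. This gives
$-8\rho/\sqrt3+(-2+1-\frac{17}3+\frac83)\rho^2$, which is the second of them.
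The two derivations agree at both orders. Moreover, at large $\theta$ we have
$\mu\simeq\pi(\hat\gamma+\hat\gamma^2\theta/2)$. Since $\theta/2$ is the logarithm of the
energy, this is the running quoted below (\ref{uv}), which was not imposed.

Finally, we insert (\ref{sol}) into $T=S_*\re^{\ri\phi}\cos\mu\,(3+\ri\tan\mu+\ri\tan\tilde\mu)$.
The terms containing $1/\pi$ cancel, and with $C_n=\cosh n\theta$ we obtain
\begin{equation}
\label{T}
T\Big(\theta+\frac{\ri\pi}2\Big)=3\,\frac{2C_1+\sqrt3}{2C_1-\sqrt3}
\left[1-\frac{4C_2}{C_3}\,\rho+\left(\frac{4C_4+20}{C_3^2}
+\frac{3C_5-4C_3-9C_1}{\sqrt3\,C_3^2}-6\right)\rho^2+O(\rho^3)\right].
\end{equation}
Equations (\ref{Pt}), (\ref{Ps}), (\ref{res}) and (\ref{T}) are the closed form of the scaling
functions at large $\ell$. At $\rho=0$ they reduce to the triplet formula and to the leading
singlet term of Ref.~\onlinecite{CDOP}.

These formulas account for the different sensitivity of the two curves to $J_2$ noticed in that
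work. The exponent of the triplet correction does not depend on $R$, while for the singlet both the
exponent and the amplitude do. Between $R=\sqrt3$ and $R=1.85$, for instance, the leading triplet
term changes from $6\,\re^{-0.87\ell}$ to $4.6\,\re^{-0.87\ell}$. The singlet term changes from
$-5.2\,\re^{-0.50\ell}$ to $-2.2\,\re^{-0.38\ell}$. Since (\ref{main}) and (\ref{gaps}) also
cover intermediate $\ell$, they allow $\xi$ and $R$ to be extracted from rings too short to
reach the asymptotic regime.

We have not proved that the series converges, nor compared it with numerical data.
It is not uniform as $\ell\to0$, where it produces the logarithms of the running coupling.
At large $\ell$ the exponent in (\ref{Ps}) should be left unexpanded. The series should also not
be trusted near $R=2$, where the singlet unbinds, as happens at $J_2=0$ for the dimerizations
studied in Ref.~\onlinecite{BKJ}. At third order Eq.~(\ref{sym}) acquires three coefficients and
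the SG line supplies only two conditions, so extending the result for arbitrary $\ell$ will
require new input.

\end{document}
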